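\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[width=445pt,height=651pt,hcentering,vcentering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Cq}{\overline{C}}
\newcommand{\Xq}{\overline{X}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\Fa}{\operatorname{Fa}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Proof}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\mbox{}\hfill$\square$\medskip}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Cross section lattices for arbitrary invariant convex cones\\ of a linear Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
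C. Mokler proved that the face lattice of a Coxeter group invariant convex subcone of the Tits cone is governed by a cross section lattice. We prove this for every invariant convex cone of every linear Coxeter system in the sense of E. B. Vinberg. The cone need not be closed, it need not lie in the Tits cone or in its closure, and the Cartan matrix need not be symmetrizable. The fundamental chamber is replaced by an extended chamber, which does not depend on the cone. The stabilizers of the faces are no longer parabolic, but they are extensions of reflection subgroups by free abelian groups.
\end{abstract}

\section*{Introduction}

A linear Coxeter system in the sense of E. B. Vinberg \cite{V} can be given by a root base. This consists of a finite dimensional real linear space $\h$, positively independent elements $h_i\in\h$, and elements $\al_i\in V:=\h^*$, indexed by $I=\{1,\ldots,n\}$, such that $A=(\al_j(h_i))_{i,j\in I}$ is a generalized Cartan matrix with real entries. The reflections $\sigma_i\la=\la-\la(h_i)\al_i$ generate a Coxeter group $W$. The fundamental chamber and the Tits cone are
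\[
 \Cq=\{\la\in V\mid \la(h_i)\ge 0\text{ for all }i\in I\}\quad\text{and}\quad X=W\Cq .
\]

Let $Y\subseteq V$ be a $W$-invariant convex cone with $0\in Y$, and let $\Fa(Y)$ be its lattice of nonempty faces. For $R\in\Fa(Y)$ we write $\ri(R)$ for the relative interior, $N_W(R)$ for the stabilizer, and $Z_W(R)$ for the pointwise stabilizer. Let $W(R)$ be the group generated by the reflections in $N_W(R)$, and $W^*(R)$ the group generated by the reflections in $N_W(R)\setminus Z_W(R)$. Put
\[
 \upsilon_*(R)=\{i\mid h_i\text{ vanishes on }R\},\qquad \upsilon^*(R)=\{i\mid \al_i\in R-R\},\qquad \upsilon(R)=\upsilon_*(R)\cup\upsilon^*(R).
\]

For $Y\subseteq X$ the face lattice was described by C. Mokler in \cite{M}, Theorems 4.3, 4.8, 4.11, and 4.12, who extended the combinatorics of the reductive monoids of Putcha and Renner. The faces whose relative interiors meet $\Cq$ form a complete sublattice and a cross section of the $W$-orbits, every chain is conjugate into this sublattice, and all stabilizers are parabolic.

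The hypothesis $Y\subseteq X$ excludes many natural cones. In general it fails for the closure $\Xq$ of the Tits cone, for cones between $X$ and $\Xq$, and for cones of level zero weights of an affine Weyl group. Moreover, the definition of the cross section breaks down, because a face may have no conjugate whose relative interior meets $\Cq$. We show that the hypothesis can nevertheless be dropped.

\begin{main}\label{A}
For every linear Coxeter system there is a set $D\subseteq V$ with $WD=V$ and $D\cap X=\Cq$ which has the following property. Let $Y\subseteq V$ be any $W$-invariant convex cone with $0\in Y$, and put
\[
 \Upsilon:=\{R\in\Fa(Y)\mid \ri(R)\cap D\neq\emptyset\}.
\]
\begin{itemize}
\item[(a)] Every $R\in\Upsilon$ satisfies $R=W^*(R)\,(R\cap D)$.
\item[(b)] For $R_1,R_2\in\Upsilon$ and $w_1,w_2\in W$ we have $w_1R_1\subseteq w_2R_2$ if and only if
\[
 R_1\subseteq R_2\quad\text{and}\quad w_1^{-1}w_2\in Z_W(R_1)\,N_W(R_2).
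\]
\item[(c)] $\Upsilon$ is a complete sublattice of $\Fa(Y)$, and it meets every $W$-orbit exactly once.
\item[(d)] Every chain in $\Fa(Y)$ is conjugate to exactly one chain in $\Upsilon$.
\end{itemize}
\end{main}

For $Y\subseteq X$ this $\Upsilon$ is the cross section lattice of \cite{M}. The theorem also applies to arbitrary invariant convex sets: add a coordinate on which $W$ acts trivially and take the cone over the set.

Outside $X$ the stabilizers change, and the second theorem says how. We call a connected set $J\subseteq I$ an \emph{indefinite cycle} if its Cartan matrix is of indefinite type while $W_J$ is the affine Coxeter group of type $\widetilde A_{|J|-1}$. If $A$ is integral or symmetrizable, there is no indefinite cycle with more than two elements.

\begin{main}\label{B}
In Theorem \ref{A} the set $D$ can be chosen such that the following hold for all $Y$ and all $R\in\Upsilon$.
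\begin{itemize}
\item[(a)] $N_W(R)/W(R)$ is free abelian of rank at most $n-1$. If $\ri(R)$ meets $\Cq$, then $N_W(R)=W_{\upsilon(R)}$.
\item[(b)] If $I$ has no component of affine type, then $Z_W(R)$ is generated by reflections.
\item[(c)] If, in addition, $I$ contains no indefinite cycle with more than two elements, then
\[
 Z_W(R)=W_{\upsilon_*(R)},\qquad W^*(R)=W_{\upsilon^*(R)},\qquad W(R)=W_{\upsilon(R)} .
\]
\end{itemize}
\end{main}

The examples of Subsection \ref{examples} show that the quotient in (a) can be nontrivial, that neither hypothesis of (c) can be omitted, and that $D$ cannot be chosen measurable in general.

Invariant cones which leave $X$ have been studied from other points of view. Closed imaginary cones and limit roots of symmetric root bases are treated by M. Dyer in \cite{D2} and by Dyer, Hohlweg, and Ripoll in \cite{DHR}. Open invariant properly convex domains are treated in \cite{DGKLM} and \cite{FH}. For convex hulls of orbits in $X$ see \cite{HN}. We know of no earlier cross section theorem for the face lattices of general invariant cones.

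Section 1 fixes the tools. In Section 2 we study the boundary points of $X$ whose inversions do not fit, up to finitely many, into a proper parabolic subgroup. We call them filling, a name borrowed from the theory of measured laminations, which served as a guide. For nonaffine $W$ a filling point lies in a unique maximal proper face of $\Xq$, and the stabilizer of this face is finite unless the face is a ray. In Section 3 we choose a chamber for the filling points of each connected subdiagram, assemble these chambers to the set $D$, and prove both theorems.

\section{Notation and tools}

\subsection{Results from the literature}

Let $T$ be the set of reflections of $W$, i.e., of conjugates of the $\sigma_i$. Each $t\in T$ can be written as $t\la=\la-\la(h_t)\al_t$ with $h_t\in\sum_i\R^+_0h_i$ and $\al_t\in\sum_i\R_0^+\al_i$. The kernel of $h_t$ is the wall of $t$. ``Almost all'' means all but finitely many. For $w\in W$ the vector $wh_t$ is a multiple of $h_{wtw^{-1}}$. The factor is positive for almost all $t$, and for $w=\sigma_i$ it is positive for all $t\ne\sigma_i$. We put
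\[
 \Inv(\la):=\{t\in T\mid \la(h_t)<0\}.
\]
Every $J\subseteq I$ gives a root base on the same space. Its group, chamber, and Tits cone are denoted by $W_J$, $\Cq_J$, $X_J$, and the interior and closure of $X_J$ by $X_J^\circ$, $\Xq_J$. We write $V^J$ for the fixed space of $W_J$, and $Q_J$ for the span of the $\al_j$, $j\in J$. The set $J^\bot$ consists of all $i\in I$ with $\al_j(h_i)=0$ for all $j\in J$. Two sets $J,K$ are separated if $K\subseteq J^\bot$. A set is special if it has no component of finite type.

We use the following known results.

\begin{itemize}
\item[(L1)] $W$ is discrete and $X$ is convex. Every orbit in $X$ meets $\Cq$ exactly once, and the stabilizer of a point of $\Cq$ is generated by simple reflections. We have $\la\in X$ if and only if $\Inv(\la)$ is finite. We have $\la\in X^\circ$ if and only if $\la(h_t)>0$ for almost all $t$, if and only if $\la$ lies in $X$ and has a finite stabilizer. Every wall meets $X^\circ$, and the walls are locally finite there. See \cite[Theorem 2]{V} and \cite[Theorems 3.6, 3.8]{M}.

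\item[(L2)] If $p\in\Cq$ and $w\in W$, then $p-wp\in\sum_i\R_0^+\al_i$. If $z\in\sum_i\R_0^+h_i$ and $\al_i(z)\le0$ for all $i$, then $z$ is nonnegative on $X$. See \cite[Proposition 3.21]{M}.

\item[(L3)] The Cartan matrix of a connected set $J$ has positive left and right eigenvectors for a common eigenvalue. The type of $J$ is finite, affine, or indefinite according as this eigenvalue is positive, zero, or negative. The group $W_J$ is finite exactly in the first case. In the second case a rescaling of the root base turns the matrix into an untwisted affine integral Cartan matrix. In the third case either $J$ is an indefinite cycle or $W_J$ is not an affine Coxeter group. See \cite{V} and \cite[Section 3]{DGKLM}.

\item[(L4)] Intersections of parabolic subgroups are parabolic, and chains of parabolic subgroups are finite. A parabolic subgroup contained in $W_J$ is parabolic in $W_J$. Every finite subgroup lies in a finite parabolic subgroup with the same fixed space. A reflection subgroup with finitely many reflections is finite. If $\Theta,\Theta'$ are special and $wW_\Theta w^{-1}=W_{\Theta'}$, then $\Theta=\Theta'$ and $w\in W_{\Theta\cup\Theta^\bot}$. See \cite{AB}, \cite{D1}, and \cite[Sections 2, 3]{Kr}.

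\item[(L5)] Every infinite set of reflections contains two which generate an infinite group \cite{NR}. If $g\in W$ has infinite order, then some power of $g$ maps the set of chambers on one side of some wall onto a proper subset of itself. (Take a wall transverse to an axis of $g$ in the Davis complex; see \cite[Section 2]{CM}.)

\item[(L6)] For symmetric $A$ and linearly independent $\al_i$, the imaginary cone of a reflection subgroup lies in the imaginary cone of $W$ \cite[Theorem 6.3 and Section 12]{D2}. We need only this consequence: if $s,s'\in T$ generate an infinite group, then $\R\al_s+\R\al_{s'}$ contains a nonzero $\theta\in\sum_i\R_0^+\al_i$ with $-\theta\in X$.
\end{itemize}

\subsection{Reflections and faces}

From now on $Y$ is a $W$-invariant convex cone with $0\in Y$, and $R$ denotes a face of $Y$. If $\rho\in\ri(R)$ and $x\in R$, then $\rho-\varepsilon x\in R$ for small $\varepsilon>0$. If $w\in W$ maps a point of $\ri(R)$ into $R$, then $wR\subseteq R$, and $wR=R$ by dimension. Recall also that a convex subset of a generating convex cone which misses the interior lies in a proper face.

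Parts (a) and (b) of the next lemma are Lemmas 4.1 and 4.2 of \cite{M}, where $Y\subseteq X$ is not assumed.

\begin{lem}\label{cross}
\begin{itemize}
\item[(a)] A reflection $t$ lies in $N_W(R)\setminus Z_W(R)$ if and only if $\al_t\in R-R$.
\item[(b)] If $h_t$ takes both signs on $R$, then $\al_t\in R-R$. This applies if $x(h_t)<0\le\rho(h_t)$ for some $x\in R$ and $\rho\in\ri(R)$.
\item[(c)] If $w\in W$ and $(w-1)R\subseteq R-R$, then $wR=R$. In particular, $W^*(R)$ stabilizes every face containing $R$.
\item[(d)] Let $J_1,\ldots,J_r$ be pairwise separated and $w=w_1\cdots w_r$ with $w_a\in W_{J_a}$. Then
\begin{equation}\label{split}
 w\la-\la=\sum_a(w_a\la-\la)\quad\text{and}\quad w\la-w_a\la\in V^{J_a}\qquad(\la\in V).
\end{equation}
If $wR=R$, then $w_aR=R$ for all $a$.
\end{itemize}
\end{lem}
\Proof Part (c) follows from $R=Y\cap(R-R)$. Formula (\ref{split}) holds because $w_a\la-\la\in Q_{J_a}\subseteq V^{J_b}$ for $b\neq a$. If $wR=R$ and $\rho\in\ri(R)$, then $\sum_aw_a\rho=w\rho+(r-1)\rho\in R$. Hence every $w_a\rho$ lies in $R$.
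\qed

A root base is free if both the $h_i$ and the $\al_i$ are linearly independent. We reduce to this case. By Corollary 2.3 of \cite{M} there are root bases for $A$ on spaces $V'$ and $V''$, the second one free, and $W$-equivariant linear maps
\[
 V\twoheadleftarrow V'\hookrightarrow V''
\]
which preserve the values on the $h_i$. Pull $Y$ back to $V'$ and regard the result as a cone $Y''\subseteq V''$. This gives an equivariant isomorphism $R\mapsto R''$ of face lattices, compatible with relative interiors \cite[Lemma 1.1]{M}. The groups $N_W$, $W(\cdot)$, $W^*(\cdot)$ and the sets $\upsilon_*$, $\upsilon^*$ are unchanged, and
\begin{equation}\label{cover}
 Z_W(R'')\subseteq Z_W(R)\subseteq\{w\mid (w-1)R''\subseteq (V'')^I\}.
\end{equation}
We shall construct $D''\subseteq V''$ with $D''+(V'')^I=D''$. Membership in $D''$ is then a condition on the values on the $h_i$, and the same condition defines $D\subseteq V$. So it suffices to prove both theorems for free root bases, provided that in Theorem \ref{B} (b) we treat the group on the right of (\ref{cover}).

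\emph{From now on the root base is free.} Interchanging $\h$ and $V$ gives the dual root base, which is free and has the same group. By (L1) for the dual root base, a reflection $t$ lies in $W_J$ if and only if $\al_t\in Q_J$.

\subsection{The numbers game}

We use the greedy version of the numbers game of S. Mozes \cite{Mo} and K. Eriksson \cite{E}. Let $L\subseteq I$. The \emph{$L$-game} from $\la=\la_0$ stops when $\la_k\in\Cq_L$. Otherwise we choose a letter $i_k\in L$ for which $\la_k(h_{i_k})=:-c_k$ is minimal, and put
\[
 \la_{k+1}:=\sigma_{i_k}\la_k=\la_k+c_k\al_{i_k}.
\]
Let $w_k:=\sigma_{i_0}\cdots\sigma_{i_{k-1}}$ and $t_k:=w_k\sigma_{i_k}w_k^{-1}$, so that $\la_k=w_k^{-1}\la$. Parts (b) and (c) below are the argument of Theorem 4.3 of \cite{M}.

\begin{lem}\label{game}
\begin{itemize}
\item[(a)] The $t_k$ are distinct elements of $\Inv(\la)\cap W_L$, and $w_kh_{i_k}\in\R^+h_{t_k}$. The $t_k$ with $k\ge l$ generate $w_lW_Kw_l^{-1}$, where $K=\{i_k\mid k\ge l\}$.
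\item[(b)] If $\ri(R)$ meets $\Cq_L$ and $\la\in R$, then $\la_k\in R$ and $\sigma_{i_k}\in W^*(R)$ for all $k$.
\item[(c)] If $\ri(R)$ meets $\Cq_L$, then $N_{W_L}(R)$ is generated by simple reflections.
\end{itemize}
\end{lem}
\Proof To (a): By induction $w_k\Inv(\la_k)w_k^{-1}=\Inv(\la)\setminus\{t_0,\ldots,t_{k-1}\}$, and this set contains $t_k$. Both $w_kh_{i_k}$ and $h_{t_k}$ are negative on $\la$. The last claim follows from $w_{k+1}=t_kw_k$.

Part (b) follows by induction from Lemma \ref{cross} (b).

To (c): Let $\rho\in\ri(R)\cap\Cq_L$ and $w\in N_{W_L}(R)$. By (a) and (L1) the $L$-game from $w\rho$ stops at $\rho$. So $w$ is a product of simple reflections in $W^*(R)$ and of simple reflections fixing $\rho$. All of these stabilize $R$.
\qed

By (L4) there is a smallest parabolic subgroup $P(\la)$ which contains almost all elements of $\Inv(\la)$. It is conjugate to $W_\Theta$ for a special set $\Theta$, it is trivial exactly if $\la\in X$, and $P(w\la)=wP(\la)w^{-1}$.

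If $I$ is connected and not of finite type, we call $\la$ \emph{filling} if $\la\in\Xq$ and $P(\la)=W$. For a connected subset $J$ of nonfinite type, \emph{$J$-filling} means filling for the root base given by $J$. If $W_J$ is an affine Coxeter group, its proper parabolic subgroups are finite, so the $J$-filling points are those of $\Xq_J\setminus X_J$.

\section{The boundary of the Tits cone}

In this section $I$ is connected and of indefinite type. Choose positive vectors $u,v$ with $Au=-\kappa u$ and $A^Tv=-\kappa v$, where $\kappa>0$. Put $\xi:=\sum_iu_i\al_i$ and $\eta:=\sum_iv_ih_i$. Then
\[
 \xi(h_i)<0\quad\text{and}\quad\al_i(\eta)<0\qquad\text{for all }i\in I.
\]

\subsection{The closure of the Tits cone}

For the closed imaginary cone of a symmetric root base, the convergence in part (b) of the next lemma appears in Section 3 of \cite{Fu}.

\begin{lem}\label{closure}
\begin{itemize}
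\item[(a)] $\Xq=\{\la\in V\mid\la(w\eta)\ge0\text{ for all }w\in W\}$.
\item[(b)] Every $L$-game from a point of $\Xq$ stops at, or converges to, a point $\mu\in\Cq_L$. If the letter $i$ is used infinitely often, then $\mu(h_i)=0$.
\item[(c)] $\eta$ is positive on $\Xq\setminus V^I$.
\end{itemize}
\end{lem}
\Proof Let $X'$ be the closed convex cone on the right in (a). It contains $X$ by (L2). In a game from $\la\in X'$ we have $0\le\la_{k+1}(\eta)=\la_k(\eta)-c_k|\al_{i_k}(\eta)|$. Hence $\sum_kc_k<\infty$. Since $\la_k(h_i)\ge-c_k$ for $i\in L$, with equality for $i=i_k$, statement (b) holds for $X'$.

Suppose that an interior point $\la$ of $X'$ is not in $X$. Then the $I$-game from $\la$ is infinite. For $p\in\Cq$ choose $\varepsilon>0$ with $\la-\varepsilon p\in X'$. Then $(w_k^{-1}p)(\eta)\le\la_k(\eta)/\varepsilon\le\la(\eta)/\varepsilon$, so by (L2) the sequence $w_k^{-1}p$ is bounded. Since $\Cq$ spans $V$, the $w_k^{-1}$ form an infinite bounded set of maps of determinant $\pm1$. This contradicts discreteness, and (a) follows.

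To (c): If $\la\in\Xq$ and $\la(\eta)=0$, then $0\le(\sigma_i\la)(\eta)=\la(h_i)|\al_i(\eta)|$ for all $i$. Together with $\la(\eta)=0$ this gives $\la(h_i)=0$ for all $i$.
\qed

Thus $V^I=\Xq\cap-\Xq$ is the smallest face of $\Xq$. For a face $F$ of $\Xq$ the set $\{x\in F\mid x(\eta)=1\}$ is compact modulo $V^I$. We call it the base of $F$.

The next lemma is related to the maximality of the Tits cone among invariant properly convex domains, for which see \cite{DGKLM}.

\begin{lem}\label{outside}
If $R$ is contained neither in $\Xq$ nor in $-\Xq$, then $Q_I\subseteq R-R$, so $W^*(R)=W$.
\end{lem}
\Proof Suppose first that $R$ contains a point $\la\notin\Xq\cup-\Xq$. For $0<\varepsilon<1/(2n)$ the map $\Pi:=(1-n\varepsilon)\,\mathrm{id}+\varepsilon\sum_i\sigma_i$ is a convex combination of elements of $W$. It acts on the vector $\vec x=(x(h_i))_i$ by the primitive nonnegative matrix $B=1-\varepsilon A$, whose Perron eigenvalue is $r=1+\varepsilon\kappa>1$. We have
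\[
 \Pi^kx=x-\varepsilon\sum_{l<k}\sum_i(B^l\vec x)_i\,\al_i .
\]
By the Perron--Frobenius theorem, $r^{-k}\Pi^kx\to-c\,x(\eta)\,\xi$ with a constant $c>0$. By Lemma \ref{closure} (a), $\eta$ takes both signs on $W\la$. Hence both $\xi$ and $-\xi$ are recession directions of the closed convex hull of $W\la$. Its lineality space is $W$-invariant, so it contains $\xi-\sigma_i\xi$ and therefore every $\al_i$. Thus the convex hull of $W\la$ is dense in $\la+Q_I$, hence equal to it. It follows that $\la+Q_I\subseteq R$.

Now let $R\subseteq\Xq\cup-\Xq$. Choose $x\in R\setminus(-\Xq)$ and $y\in R\setminus\Xq$. The open segment between them contains a point of $V^I$. The face $S$ of $Y$ which has this point in its relative interior is $W$-invariant, and $x\in S\subseteq R$. As $x\notin V^I$, the invariant space $S-S$ contains some $\al_i$. It contains all of them because $I$ is connected.
\qed

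\subsection{Filling points}

For a connected set $K\subseteq I$ of nonfinite type let $\eta_K\in\sum_{i\in K}\R^+h_i$ be given by a positive left eigenvector of the Cartan matrix of $K$, with $\eta_I=\eta$. Then $\al_i(\eta_K)\le0$ for all $i$, and $\al_i(\eta_K)<0$ for $i\notin K\cup K^\bot$. By (L2), $\eta_K$ is nonnegative on $\Xq$. We call $\la\in\Xq$ \emph{$K$-null} if
\[
 \inf\{\la(w\eta_K)\mid w\in W_K\}=0 .
\]

\begin{lem}\label{null}
\begin{itemize}
\item[(a)] If a relative interior point of a face of $\Xq$ is $K$-null, then so are all points of that face.
\item[(b)] If $\la$ is $K$-null, then $\Inv(\la)\subseteq W_{K\cup K^\bot}$.
\item[(c)] If $\la\in\Xq\setminus X_L^\circ$, then some point of $W_L\la$ is $K$-null for some $K\subseteq L$.
\end{itemize}
\end{lem}
\Proof To (a): If $x$ and $\rho-\varepsilon x$ lie in $\Xq$, then $0\le x(w\eta_K)\le\rho(w\eta_K)/\varepsilon$.

To (b): Suppose that $t\in\Inv(\la)\setminus W_{K\cup K^\bot}$. Then $\al_t$ has a coefficient $b>0$ at some $\al_i$ with $i\notin K\cup K^\bot$. For $w\in W_K$ the root $w^{-1}\al_t$ has the same coefficient at $\al_i$, so all its coefficients are nonnegative. Hence $\al_t(w\eta_K)\le b\,\al_i(\eta_K)$. Now $(t\la)(w\eta_K)\ge0$ gives
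\[
 \la(w\eta_K)\ge\la(h_t)\,\al_t(w\eta_K)\ge b\,|\la(h_t)|\,|\al_i(\eta_K)|>0 .
\]
This bound does not depend on $w$, so $\la$ is not $K$-null.

To (c): Let $\mu$ be the limit of the $L$-game from $\la$, and $L_0:=\{i\in L\mid\mu(h_i)=0\}$. Since $X_L^\circ$ is open and $W_L$-invariant, $\mu\notin X_L^\circ$. So $L_0$ has a component $K$ of nonfinite type. From some step $l$ on only letters of $L_0$ are used. The group $W_{L_0\setminus K}$ commutes with $W_K$ and fixes $\eta_K$. Therefore $\la_k(\eta_K)\to\mu(\eta_K)=0$ shows that $\la_l$ is $K$-null.
\qed

Since $I$ is connected, $K\cup K^\bot\neq I$ whenever $\emptyset\ne K\neq I$.

\begin{prop}\label{filling}
For $\la\in\Xq\setminus(X^\circ\cup V^I)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\la$ is filling.
\item[(ii)] No point of $W\la$ is $K$-null for a set $K\ne I$.
\item[(iii)] $W\la\subseteq X_L^\circ$ for all $L\neq I$. In other words, every proper parabolic subgroup contains only finitely many $t\in T$ with $\la(h_t)\le0$.
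\end{itemize}
In this case the $I$-game from $\la$ satisfies $\la_k(\eta)\to0$, so $\la$ is $I$-null. Moreover, every cofinite subset of $\Inv(\la)$ generates $W$.
\end{prop}
\Proof Parts (b) and (c) of Lemma \ref{null} give (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Assume (iii). Then $\la\notin X$, since otherwise its stabilizer would be an infinite proper parabolic subgroup. So $P(\la)$ contains infinitely many elements of $\Inv(\la)$, and $P(\la)=W$.

The $I$-game from $\la$ is infinite. By (iii) and Lemma \ref{game} (a) it uses every letter infinitely often. The remaining claims follow from Lemma \ref{closure} (b) and Lemma \ref{game} (a).
\qed

\begin{prop}\label{fillface}
If a proper face $F$ of $\Xq$ contains a filling point, then all points of $F\setminus V^I$ are filling.
\end{prop}
\Proof Let $\rho\in\ri(F)$. It lies neither in $X^\circ$ nor in $V^I$, and by Lemma \ref{null} (a) it satisfies (ii). So $\rho$ is filling.

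Let $x\in F$ be not filling. Take $w_k$, $i_k$, $t_k$ from the $I$-game from $\rho$, and put $a_k:=(w_k^{-1}x)(\eta)\ge0$. Since $\rho-\varepsilon x\in\Xq$ and $\rho_k(\eta)\to0$, we have $a_k\to0$. On the other hand,
\[
 a_{k+1}-a_k=|\al_{i_k}(\eta)|\;x(w_kh_{i_k}),
\]
and this is negative only if $t_k\in\Inv(x)$. By (iii) only finitely many $t_k$ lie in the proper parabolic subgroup $P(x)$. So $(a_k)$ is eventually nondecreasing, hence eventually zero. Lemma \ref{closure} (c) gives $x\in V^I$.
\qed

\begin{lem}\label{nonfill}
If $x\in\Xq\setminus V^I$ is not filling, then the group $\{w\in W\mid wx\in\R^+x+V^I\}$ lies in a proper parabolic subgroup.
\end{lem}
\Proof If $x\in X$ we may assume $x\in\Cq$. Then the group is the stabilizer of $x$ by (L1). Otherwise we may assume $P(x)=W_\Theta$ with $\Theta$ special and $\emptyset\neq\Theta\neq I$. The group normalizes $P(x)$, so it lies in $W_{\Theta\cup\Theta^\bot}$ by (L4).
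\qed

\subsection{Filling faces for nonaffine groups}

In this subsection we assume in addition that $W$ is not an affine Coxeter group. There is no invariant bilinear form in general. We therefore translate the next statement into one about the abstract group and prove that in a symmetric root base.

\begin{prop}\label{finitewalls}
A filling point lies on only finitely many walls.
\end{prop}
\Proof Suppose that the filling point $\la$ lies on infinitely many walls. By (L5) it is fixed by two reflections $s,s'$ which generate an infinite group $G$. By Proposition \ref{filling} (iii), $G$ lies in no proper parabolic subgroup.

Choose $p\in X^\circ$ on the wall of $s$. For almost all $t\in\Inv(\la)$ we have $p(h_t)>0$, so the wall of $t$ meets the open segment from $p$ to $\la$. The point of intersection lies in $X^\circ$ and is fixed by $s$ and $t$. Hence $\langle s,t\rangle$ is finite. The same holds for $s'$. So there are infinitely many $t\in T$ for which both $\langle s,t\rangle$ and $\langle s',t\rangle$ are finite.

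These conclusions concern only the Coxeter system. For the rest of the proof we replace the root base by a free root base for the symmetric matrix $(-2\cos(\pi/m_{ij}))$, where $m_{ij}$ is the order of $\sigma_i\sigma_j$. This matrix is of indefinite type, because $W$ is neither finite nor affine. We normalize so that $\al_t$ and $h_t$ have the same coefficients. For the infinitely many $t$ above, the numbers $\al_t(h_s)=\al_s(h_t)$ and $\al_t(h_{s'})=\al_{s'}(h_t)$ lie in $[-2,2]$. By discreteness $\|\al_t\|\to\infty$. Along a subsequence,
\[
 \al_t/\|\al_t\|\to\beta\neq0\quad\text{and}\quad h_t/\|\al_t\|\to z\neq0 .
\]
Then $G$ fixes $\beta$, and $\beta(z)=\al_s(z)=\al_{s'}(z)=0$. By (L1), $z$ is nonnegative on $\Xq$, so it cuts out a proper face $F$ of $\Xq$.

Each $w\in W$ keeps almost all positive roots positive, so $W\beta\subseteq\sum_i\R_0^+\al_i$. By Lemma \ref{closure} we get $-\beta\in F\setminus V^I$. This point is fixed by $G$, so it is filling by Lemma \ref{nonfill}. For $\theta$ as in (L6) we also have $-\theta\in F\setminus V^I$. But $-\theta$ lies in $X$ and is not filling. This contradicts Proposition \ref{fillface}.
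\qed

\begin{prop}\label{Delta}
Every filling point $\nu$ lies in a unique maximal proper face $\Delta$ of $\Xq$. The reflections stabilizing $\Delta$ generate a finite parabolic subgroup $W_\Delta$. It contains every finite subgroup of $N_W(\Delta)$ and every reflection whose wall meets $\Delta\setminus V^I$.
\end{prop}
\Proof Let $F$ be a proper face of $\Xq$ containing $\nu$. We first show that only finitely many $t\in T$ satisfy $\al_t\in F-F$. Choose $z\in\h\setminus\{0\}$ which is nonnegative on $\Xq$ and zero on $F$. Then $Wz\subseteq\sum_i\R_0^+h_i$. By Lemma \ref{closure} for the dual root base, $-z$ lies in the closure of the dual Tits cone and is not fixed by $W$. It is fixed by all $t$ in question. If there were infinitely many, then $-z$ would not be filling, by Proposition \ref{finitewalls}. By Lemma \ref{nonfill} these $t$ would lie in a proper parabolic subgroup, which we may take to be $W_L$. The base of $F$ lies in $X_L^\circ$ by Propositions \ref{filling} and \ref{fillface}. Being compact, it meets only finitely many walls of $W_L$. But the wall of each such $t$ meets $\ri(F)$, a contradiction.

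Together with Lemma \ref{cross} (b) and Proposition \ref{finitewalls}, this shows that $F$ is contained in
\[
 \Delta:=V^I\cup\{x\in\Xq\mid\Inv(x)\text{ and }\Inv(\nu)\text{ differ by a finite set}\}.
\]
Since $\Inv(x+y)$ lies between $\Inv(x)\cap\Inv(y)$ and $\Inv(x)\cup\Inv(y)$, the set $\Delta$ is a convex cone. It misses $X^\circ$, so it lies in a proper face, and then it equals that face. This proves the first claim. In particular, an element of $W$ which maps a point of $\Delta\setminus V^I$ into $\Delta$ stabilizes $\Delta$.

A reflection $t$ stabilizing $\Delta$ fixes $\nu$ or satisfies $\al_t\in\Delta-\Delta$. So there are finitely many, and $W_\Delta$ is finite. A finite subgroup $G$ of $N_W(\Delta)$ fixes a point of $\ri(\Delta)$. By (L4) it lies in a parabolic subgroup which fixes this point, and which therefore lies in $W_\Delta$. For $G=W_\Delta$ this shows that $W_\Delta$ is parabolic.
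\qed

The next proposition is a Perron--Frobenius statement. For the symmetric case compare Section 6.5 of D. Krammer's thesis \cite{Kr}.

\begin{prop}\label{ray}
Let $\Delta$ be as above and $N_W(\Delta)\ne W_\Delta$. Then $\Delta/V^I$ is a ray. The character $\chi:N_W(\Delta)\to\R^+$ describing the action on this ray has kernel $W_\Delta$ and infinite cyclic image.
\end{prop}
\Proof We work in $V/V^I$, where $\Xq$ contains no line. Let $g\in N_W(\Delta)\setminus W_\Delta$. It has infinite order by Proposition \ref{Delta}. No power $\gamma\ne1$ of $g$ lies in a proper parabolic subgroup: the base of $\Delta$ meets a finite nonempty set of chambers of such a subgroup, and $\langle\gamma\rangle$ would permute them freely. By Lemma \ref{nonfill}, every eigenvector of $\gamma$ in $\Xq$ is therefore filling.

By (L5) we can choose $\gamma$ and $h=\pm h_t$ such that the cones
\[
 \Omega_k^\pm:=\gamma^k\{x\in\Xq\mid\pm x(h)\ge0\},\qquad k\in\Z,
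\]
are strictly decreasing for the sign $+$ and strictly increasing for the sign $-$. Only finitely many walls meet the $\gamma$-invariant set $\Delta\setminus\{0\}$, so $h$ vanishes nowhere on it. Replacing $(\gamma,h)$ by $(\gamma^{-1},-h)$ if necessary, we may assume that $h$ is positive there.

The intersections $\Omega^\pm:=\bigcap_k\Omega_k^\pm$ are nonzero closed $\gamma$-invariant convex cones. They miss $X^\circ$, because for almost all walls a point of $X^\circ$ lies strictly on the same side as a given chamber. As $\Delta\subseteq\Omega^+$, we get $\Omega^+=\Delta$. By Brouwer's theorem $\Omega^-$ contains an eigenvector $y$ of $\gamma$, and $y\notin\Delta$. Hence:
\begin{equation}\label{opposite}
 \text{No proper face of $\Xq$ contains both $y$ and a nonzero point of $\Delta$.}
\end{equation}

Let $\pi\neq0$ be the limit of $\gamma^k/\|\gamma^k\|$ along a sequence $k\to+\infty$. A point $x\in X^\circ$ is not in $\Omega^-$, so it lies in some $\Omega_j^+$, and $\gamma^kx\in\Omega^+_{j+k}$. Thus $\pi\Xq\subseteq\Delta$. In particular $\pi y\in\Delta\cap\R y=\{0\}$. Now $\Xq\cap\ker\pi$ is a proper face containing $y$. By (\ref{opposite}), $\pi x\neq0$ for all $x\in\Delta\setminus\{0\}$.

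This implies $\pi\Delta=\Delta$. Indeed, a nonzero $x'\in\Delta$ is a positive multiple of $\gamma^kx_k$ with $x_k$ in the base of $\Delta$. If $x$ is an accumulation point of the $x_k$, then $x'\in\R^+\pi x$.

Suppose that $\dim\Delta\ge2$. Then some nonzero linear form $\psi$ on $\Delta-\Delta$ is nonnegative on $\Delta$ and vanishes at a point $\pi x$ with $x\in\Delta\setminus\{0\}$. The form $\psi\circ\pi$ cuts out a proper face of $\Xq$ containing $x$ and $y$, contrary to (\ref{opposite}). So $\Delta$ is a ray.

As $\pi$ is singular and $\det\gamma=\pm1$, the norms $\|\gamma^k\|$ tend to infinity along our sequence. Since $\pi$ is nonzero on $\Delta$, we get $\chi(\gamma)>1$ and so $\chi(g)\ne1$. Hence $\ker\chi=W_\Delta$.

It follows that $g$ has finitely many conjugates under $N_W(\Delta)$. By Corollary 6.3.10 of \cite{Kr}, an element of an infinite irreducible nonaffine Coxeter group which lies in no proper parabolic subgroup generates a subgroup of finite index in its centralizer. So $N_W(\Delta)$ is virtually cyclic, and the image of $\chi$ is infinite cyclic.
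\qed

\section{Invariant convex cones}

Now $I$ is arbitrary again. For $\la\in V$ let $U(\la)$ be the group of all elements of $W$ which stabilize every face of $Y$ containing $\la$. The sets $E_J$ and $D$ constructed below do not depend on $Y$.

If $J$ is of affine type, we use the following description from Proposition 5.8 and \S6.5 of \cite{K}. The cone $\Xq_J$ is a half-space, and its boundary $V_0$ is the level zero hyperplane. The $J$-filling points are those of $V_0\setminus V^J$. Omitting a suitable element of $J$ gives a set $J_0$ of finite type with $W_J=\mathcal T\rtimes W_{J_0}$, where $\mathcal T$ is the coroot lattice of $J_0$. The element $\tau_\beta\in\mathcal T$ acts on $V_0$ by
\begin{equation}\label{transl}
 \tau_\beta\la=\la-(\la|\beta)\,\delta,\qquad\text{where }\delta\in V^J\cap\sum_{j\in J}\R^+\al_j .
\end{equation}
If $\la$ is $J$-filling, then $(\la|\beta)\ne0$ for some $\beta$.

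\subsection{Chambers for the filling points}

\begin{lem}\label{alt}
Let $J$ be connected and of nonfinite type. If $R$ contains a $J$-filling point $\la$, then $W_J\subseteq W^*(R)$, or $R$ lies in a proper face of $\Xq_J$.
\end{lem}
\Proof Every cofinite subset of $\Inv(\la)\cap W_J$ generates $W_J$. In indefinite type this is Proposition \ref{filling}. In affine type it follows from Lemma \ref{game} (a), because the proper parabolic subgroups are finite.

If $R$ meets $X_J^\circ$, then for almost all $t\in\Inv(\la)\cap W_J$ the coroot $h_t$ takes both signs on $R$. So $W_J\subseteq W^*(R)$. If $R\subseteq\Xq_J\setminus X_J^\circ$, then $R$ lies in a proper face. Finally let $R\not\subseteq\Xq_J$. In indefinite type Lemma \ref{outside} applies, since $\la\notin-\Xq_J$. In affine type the first case applies to $-Y$, $-R$, and $-\la$.
\qed

\begin{prop}\label{EJ}
For every connected $J$ of nonfinite type there is a set $E_J=E_J+V^J$ with the following properties.
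\begin{itemize}
\item[(E1)] $W_JE_J$ is the set of $J$-filling points.
\item[(E2)] If $w\in W_J$ and $\la,w\la\in E_J$, then $w\la=\tau\la$ for some $\tau\in W_J\cap U(\la)$.
\item[(E3)] If $J$ is of indefinite type, $\la\in E_J$, $w\in W_J$, and $w\la-\la\in V^J$, then $w$ is a product of reflections fixing $\la$.
\end{itemize}
For every face $R$ of $Y$ with $R\subseteq\Xq_J$ and $\ri(R)\cap E_J\neq\emptyset$ we have:
\begin{itemize}
\item[(E4)] Every point of $R$ can be moved into $E_J\cup V^J$ by an element of $W_J\cap W^*(R)$.
\item[(E5)] The quotient of $N_{W_J}(R)$ by the subgroup generated by its reflections is free abelian of rank less than $|J|$. This subgroup is standard parabolic, except possibly if $J$ is of affine type or is an indefinite cycle with $|J|\ge3$.
\end{itemize}
\end{prop}
\Proof By Lemma \ref{alt}, in (E2) we only have to consider those faces of $Y$ which lie in a proper face of $\Xq_J$. By (L3) there are three cases.

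\smallskip
(1) \emph{$J$ is of affine type.} Put $E_J:=(V_0\setminus V^J)\cap\Cq_{J_0}$. Then (E1) holds because $W_{J_0}$ is finite.

A $J$-filling point $\la$ is the midpoint of $\tau_\beta\la$ and $\tau_{-\beta}\la$. So $\delta$ lies in the span of every face of $Y$ containing $\la$. By (\ref{transl}) and Lemma \ref{cross} (c) we get $\mathcal T\subseteq U(\la)$. In (E2) write $w=\tau_\beta w'$ with $w'\in W_{J_0}$. Then $w'\la\in\Cq_{J_0}$, so $w'\la=\la$, and we take $\tau=\tau_\beta$.

A face $R$ as in (E4) lies in $V_0$, and (E4) follows from Lemma \ref{game} (b) for $J_0$. By Lemma \ref{game} (c) we have $N_{W_J}(R)=\mathcal T\rtimes W_L$ for some $L\subseteq J_0$. The reflections of this group generate $\mathcal T_L\rtimes W_L$, where $\mathcal T_L$ is the coroot lattice of $L$. This lattice is a direct summand of $\mathcal T$, which gives (E5).

\smallskip
(2) \emph{$J$ is an indefinite cycle.} Let $m=|J|$. After renumbering and rescaling we have $V=\R^m\oplus V^J$, and for some $q>1$
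\[
 \al_j=e_j-e_{j+1},\quad h_j=x_j-x_{j+1}\quad(j<m),\qquad \al_m=q^{-1}e_m-e_1,\quad h_m=qx_m-x_1 .
\]
Here $e_j$ is the standard basis of $\R^m$ and $x_j$ are the coordinates. So $W_J$ consists of the monomial matrices of determinant $\pm1$ whose nonzero entries are integer powers of $q$. Modulo $V^J$ the cone $\Xq_J$ is the closed positive orthant, and the $J$-filling points are its nonzero boundary points. Let $E_J$ consist of those whose support is $\{1,\ldots,k\}$ for some $k$ with $0<k<m$. Then (E1) is clear.

Let a face $R$ of $Y$ lie in a proper face of $\Xq_J$, and let $S$ be the support of a point of $\ri(R)$. We can multiply one coordinate in $S$ by $q^{\pm1}$ and compensate in a coordinate outside $S$. Hence
\[
 \R^S\subseteq R-R\subseteq\R^S\oplus V^J .
\]
So $N_{W_J}(R)$ is the stabilizer of $\R^S$, and $W^*(R)$ contains all permutations of $S$. This proves (E4).

In (E2) the points $\la$ and $w\la$ have the same support. Let $\tau\in W_J$ agree with $w$ on the coordinates in this support and be diagonal on the others. Then $\tau$ stabilizes $\R^S$ for every $S$ containing the support, so $\tau\in U(\la)$.

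For $\emptyset\ne S\ne\{1,\ldots,m\}$ let $G_S$ consist of the elements of $W_J$ which change only coordinates in $S$. It is trivial or a reflection group of the same kind as $W_J$. The map $w\mapsto\log_q|\det(w|_{\R^S})|$ sends the stabilizer of $\R^S$ onto $\Z$, with kernel $G_S\times G_{S^c}$. For $m=2$ the kernel is trivial. This proves (E5). If $\la$ has support $S$, then an element $w$ as in (E3) fixes $\la$ and lies in this kernel. Since $\la$ lies in the Tits cone of $G_S$, (E3) follows from (L1).

\smallskip
(3) \emph{$W_J$ is not an affine Coxeter group.} From every $W_J$-orbit of maximal proper faces of $\Xq_J$ containing $J$-filling points, choose one face $\Delta$ for which $W_\Delta$ is standard parabolic, say $W_\Delta=W_L$. Let $E_J$ be the union of the sets $(\Delta\setminus V^J)\cap\Cq_L$ over the chosen faces. Then (E1) follows from Propositions \ref{fillface} and \ref{Delta}.

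Let $\la,w\la\in E_J$ with $\la\in\Delta$. Then $w\Delta=\Delta$. If $w\in W_L$, then $w\la=\la$, and we take $\tau=1$. Otherwise $\Delta=\R_0^+\la+V^J$ and $\chi(w)\neq1$ by Proposition \ref{ray}. Put $\nu:=w\la-\la$. Then
\[
 \nu\notin V^J,\qquad (w-1)\Delta\subseteq\R\nu,\qquad w^{-1}\la=\la-\chi(w)^{-1}\nu .
\]
So $\la$ lies strictly between $w^{-1}\la$ and $w\la$, and $\nu$ lies in the span of every face of $Y$ containing $\la$. If such a face lies in a proper face of $\Xq_J$, it lies in $\Delta$, and $w$ stabilizes it by Lemma \ref{cross} (c). Thus $\tau=w$ satisfies (E2). In (E3) only the case $w\in W_L$ can occur, and (L1) applies.

A face $R$ as in (E4) lies in one of the chosen faces $\Delta$, and $\ri(R)$ meets $\Cq_L$. So (E4) follows from Lemma \ref{game} (b) for the finite group $W_L$. We have $N_{W_J}(R)\subseteq N_{W_J}(\Delta)$. The subgroup $N_{W_L}(R)$ contains all reflections of $N_{W_J}(R)$, and it is standard parabolic by Lemma \ref{game} (c). The quotient is trivial or infinite cyclic by Proposition \ref{ray}. This proves (E5).
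\qed

\subsection{The extended chamber}

Let $I$ be connected. In finite type put $D:=\Cq$. In affine type put $D:=\Cq\cup(-\Cq)\cup E_I$. In indefinite type let $D^+$ be the set of all $\la\in\Xq$ for which there is a special set $M$ with
\begin{equation}\label{Dplus}
 \Inv(\la)\subseteq W_M\quad\text{and}\quad\la\in E_J\text{ for every component $J$ of }M,
\end{equation}
and put
\[
 D:=D^+\cup(-D^+)\cup\big(V\setminus(\Xq\cup-\Xq)\big).
\]
For general $I$ let $D$ be the intersection of the sets attached to the components of $I$. In all cases $D+V^I=D$.

\begin{thm}\label{chamber}
We have $WD=V$ and $D\cap X=\Cq$. Moreover:
\begin{itemize}
\item[(D1)] If $\ri(R)$ meets $D$, then $R\subseteq W^*(R)\,D$.
\item[(D2)] If $w\in W$ and $\la,w\la\in D$, then $w\la=\tau\la$ for some $\tau\in U(\la)$.
\end{itemize}
\end{thm}
\Proof By (\ref{split}) we may treat the components of $I$ one at a time. So let $I$ be connected. In finite type everything follows from (L1) and Lemma \ref{game} (b).

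In affine type the first claims and (D2) follow from (L1), (E1), and (E2). If $\ri(R)$ meets $E_I$, then (D1) follows from Lemma \ref{alt} and (E4). If $\ri(R)$ meets $\Cq$, play the $I$-game from a point of $R$ and use Lemma \ref{game} (b). Either the game stops in $\Cq$, or it uses every letter and $W^*(R)=W$. The case of $-\Cq$ is symmetric.

Now let $I$ be of indefinite type. No point of $\Xq$ is $J$-filling for a set $J$ of affine type, because by (\ref{transl}) the form $\eta$ would be negative somewhere on its orbit. If (\ref{Dplus}) holds, then $P(\la)\cap W_J=W_J$ for every component $J$ of $M$. Hence $P(\la)=W_M$. In particular $D\cap X=\Cq$. Note also that $D\cap\Xq=D^+$.

\smallskip
(i) \emph{Let $R\subseteq\Xq$, and let $\rho\in\ri(R)$ satisfy (\ref{Dplus}) with the set $M$. Then every $x\in R$ can be moved into $D^+$ by an element of $W^*(R)\cap W_{M\cup M^\bot}$.}

Since $\Xq\subseteq\Xq_J$, by (E4) we may assume that $x\in E_J\cup V^J$ for every component $J$ of $M$. Play the $M^\bot$-game from $x$. It does not change $x$ modulo $V^M$. Since $\rho\in\Cq_{M^\bot}$, it uses only reflections of $W^*(R)$. Let $\mu$ be its limit and $M'$ the possibly empty set of letters used infinitely often. Replacing $x$ by a later position, we may assume that no other letters are used.

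By Lemma \ref{game} (a) every tail of the sequence $(t_k)$ generates $W_{M'}$. So every component $J$ of $M'$ is of nonfinite type, and $x$ is $J$-filling. Put $N:=M\cup M'$. For every component $J$ of $N$ the point $x$ is $J$-filling or fixed by $W_J$. Hence it is $J$-null, by Proposition \ref{filling} for $J$. Lemma \ref{null} (b) gives
\[
 \Inv(x)\subseteq\bigcap_JW_{J\cup J^\bot}=W_N\times W_{N^\bot}.
\]
Since $x-\mu\in Q_{M'}$, we have $x(h_i)=\mu(h_i)\ge0$ for $i\in N^\bot$. Therefore $\Inv(x)\subseteq W_{N'}$, where $N'$ is the union of those components $J$ of $N$ for which $x\notin V^J$. This inclusion persists when $x$ is moved by $W_{N'}$. By (E1) an element of $W_{M'}\subseteq W^*(R)$ moves $x$ into $E_J$ for all components $J$ of $M'$. The resulting point satisfies (\ref{Dplus}) with the set $N'$.

\smallskip
(ii) Step (i) for $Y=R=\Xq$ and $M=\emptyset$ gives $\Xq=WD^+$. Hence $WD=V$. For $R\subseteq\Xq$ property (D1) is (i), and for $R\subseteq-\Xq$ we pass to $-Y$. In the remaining case $W^*(R)=W$ by Lemma \ref{outside}.

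\smallskip
(iii) We prove (D2). If $\la\notin\Xq\cup-\Xq$, then $U(\la)=W$ by Lemma \ref{outside}. By symmetry it remains to consider $\la,w\la\in D^+$. Since $P(w\la)=wP(\la)w^{-1}$, (L4) shows that both points have the same set $M$, and that
\begin{equation}\label{decomp}
 w=w'\prod_Jw_J\quad\text{with }w'\in W_{M^\bot}\text{ and }w_J\in W_J,
\end{equation}
where $J$ runs through the components of $M$. By (\ref{split}) both $\la$ and $w'\la$ lie in $\Cq_{M^\bot}$, so $w'\la=\la$. Likewise $w_J\la\in E_J$. By (E2) we have $w_J\la=\tau_J\la$ with $\tau_J\in W_J\cap U(\la)$. By (\ref{split}) the product $\tau$ of the $\tau_J$ satisfies $\tau\la=w\la$.
\qed

\subsection{The cross section lattice}

Call $\rho\in\ri(R)$ \emph{generic} if, for $H=\{0\}$ and for $H=V^I$, every $w\in W$ with $(w-1)\rho\in H$ satisfies $(w-1)R\subseteq H$. This excludes countably many proper subspaces of $R-R$, so generic points exist. They are permuted by $N_W(R)$. By (D1), every $R\in\Upsilon$ therefore has a generic point in $D$.

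\begin{prop}\label{fusion}
Let $R_1,R_2\in\Upsilon$ and $w\in W$ with $wR_1\subseteq R_2$. Then $w=ab$, where $b\in Z_W(R_1)$ and $a$ stabilizes every face containing $R_2$. In particular $R_1\subseteq R_2$.
\end{prop}
\Proof Let $\rho\in D$ be a generic point of $R_1$. By (D1) there is $w'\in W^*(R_2)$ with $\la:=w'w\rho\in R_2\cap D$. By (D2) we have $\rho=\tau\la$ with $\tau\in U(\la)$. Then $a:=(\tau w')^{-1}$ stabilizes every face containing $R_2$. The element $b:=a^{-1}w$ fixes $\rho$, and hence fixes $R_1$ pointwise. Finally $R_1=a^{-1}wR_1\subseteq R_2$.
\qed

With this proposition at hand, the remaining steps run as in Subsection 4.3 of \cite{M}.

\medskip
\noindent\textbf{Proof of Theorem \ref{A}: } Part (a) is (D1). In (b), Proposition \ref{fusion} for $w=w_2^{-1}w_1$ gives one implication, and the other is trivial.

To (c): Every orbit meets $\Upsilon$ because $WD=V$. It does so only once, by (b). Let $(R_l)$ be a family in $\Upsilon$, and write $\bigcap_lR_l=wS$ with $S\in\Upsilon$. By (b) we have $S\subseteq R_l$ for all $l$. So $S\subseteq wS$, and equality holds by dimension. Similarly, if the join of the $R_l$ is $wS$ with $S\in\Upsilon$, then $R_l\subseteq S$ for all $l$. So $wS\subseteq S$, and again equality holds.

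To (d): Chains of faces are finite, and we use induction on the length. Let $R_1\subseteq\cdots\subseteq R_m$ with $m\ge2$. We may assume that $R_2,\ldots,R_m\in\Upsilon$. Write $R_1=wS$ with $S\in\Upsilon$, and $w=ab$ as in Proposition \ref{fusion}. Then $a^{-1}$ maps the chain to $S\subseteq R_2\subseteq\cdots\subseteq R_m$. Uniqueness follows from (c).
\qed

\subsection{The stabilizers}

\noindent\textbf{Proof of Theorem \ref{B}: } Let $\rho\in D$ be a generic point of $R$.

To (a): The second claim is Lemma \ref{game} (c). For the first we may assume that $I$ is connected, by Lemma \ref{cross} (d). If $\rho\in\pm\Cq$ or $W^*(R)=W$, then $N_W(R)$ is standard parabolic. Otherwise, by Lemmas \ref{outside} and \ref{alt}, we may assume $R\subseteq\Xq$ after a change of sign. In affine type we then have $\rho\in E_I$, and (E5) applies.

In indefinite type $\rho$ satisfies (\ref{Dplus}) with some $M$. Let $w\in N_W(R)$. By step (i) of the proof of Theorem \ref{chamber}, an element of $W_{M\cup M^\bot}$ moves $w\rho$ into $D^+$. So (\ref{decomp}) shows that $w\in W_{M\cup M^\bot}$. By Lemma \ref{cross} (d),
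\begin{equation}\label{Nprod}
 N_W(R)=N_{W_{M^\bot}}(R)\times\prod_JN_{W_J}(R),
\end{equation}
where $J$ runs through the components of $M$. The first factor is standard parabolic by Lemma \ref{game} (c), and (E5) applies to the others.

To (b): In view of (\ref{cover}), let $(w-1)R\subseteq V^I$. A reflection which fixes $\rho$ fixes $R$ pointwise. So it suffices to write $w$ as a product of reflections fixing $\rho$, and by (\ref{split}) we may assume for this that $I$ is connected. Note that $w\rho\in\rho+V^I\subseteq D$. In finite type the claim follows from (L1). If $\rho\in\pm D^+$, decompose $w$ as in (\ref{decomp}), and apply (L1) to $w'$ and (E3) to each $w_J$. If $\rho\notin\Xq\cup-\Xq$, then $\xi\in R-R$ by Lemma \ref{outside}. Hence $w$ maps the point $-\xi$ of the open chamber into the open chamber, and $w=1$.

To (c): By the proof of (a), in particular by (\ref{Nprod}) and (E5), the group $W(R)$ is standard parabolic. So it equals $W_{\upsilon(R)}$. The sets $\upsilon_*(R)$ and $\upsilon^*(R)$ are separated, so every reflection of $W(R)$ lies in $W_{\upsilon_*(R)}$ or in $W_{\upsilon^*(R)}$. Those of the first kind fix $R$ pointwise, and those of the second kind have their roots in $R-R$. Now use (b) and Lemma \ref{cross} (a).
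\qed

\subsection{Examples}\label{examples}

(1) Let $I$ be an indefinite cycle and $Y=\Xq$ the orthant of case (2) in the proof of Proposition \ref{EJ}. For the ray $R=\R_0^+e_1$ we have $N_W(R)/W(R)\cong\Z$ and $W(R)=Z_W(R)=G_{\{2,\ldots,n\}}$. For $n\ge3$ this is an infinite proper subgroup of an irreducible affine Coxeter group, so it is not parabolic.

(2) Let $I$ be of affine type with $n\ge3$. Let $\la\in E_I$ be fixed by exactly one reflection of the finite group $W_{I_0}$, and let $Y\subseteq V\oplus\R$ be the convex cone generated by $W\la\times\{1\}$. For the face $R$ generated by $(\la+\R\delta)\times\{1\}$ the group $W(R)$ is infinite dihedral, so it is not parabolic.

(3) Let $W$ be a cocompact hyperbolic triangle group acting on $\R^{2,1}$. Then $Y=\Xq$ is the closed light cone. Any cross section of $\Fa(Y)$ selects one point from each $W$-orbit on the circle of boundary rays. The action on this circle is ergodic, so the selected set is not Lebesgue measurable. Thus the choices made in case (3) of the proof of Proposition \ref{EJ} cannot be avoided.

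\begin{thebibliography}{DGKLM}

\bibitem[AB]{AB} P. Abramenko, K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[CM]{CM} P.-E. Caprace, T. Marquis, Open subgroups of locally compact Kac--Moody groups, \emph{Math. Z.} 274 (2013), 291--313.

\bibitem[DGKLM]{DGKLM} J. Danciger, F. Gu\'eritaud, F. Kassel, G.-S. Lee, L. Marquis, Convex cocompactness for Coxeter groups, arXiv:2102.02757.

\bibitem[D1]{D1} M. Dyer, Reflection subgroups of Coxeter systems, \emph{J. Algebra} 135 (1990), 57--73.

\bibitem[D2]{D2} M. Dyer, Imaginary cone and reflection subgroups of Coxeter groups, arXiv:1210.5206.

\bibitem[DHR]{DHR} M. Dyer, C. Hohlweg, V. Ripoll, Imaginary cones and limit roots of infinite Coxeter groups, arXiv:1303.6710.

\bibitem[E]{E} K. Eriksson, The numbers game and Coxeter groups, \emph{Discrete Math.} 139 (1995), 155--166.

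\bibitem[FH]{FH} B. Fl\'echelles, S. Hwang, Projective reflection groups of finite covolume, arXiv:2601.22067.

\bibitem[Fu]{Fu} X. Fu, J. Gu, M. Lyu, L. Reeves, L. Xu, S. Zhao, The dual of the Tits cone and dominance of Coxeter groups, arXiv:2609.14093.

\bibitem[HN]{HN} G. Hofmann, K.-H. Neeb, On convex hulls of orbits of Coxeter groups and Weyl groups, arXiv:1204.2095.

\bibitem[K]{K} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Kr]{Kr} D. Krammer, The conjugacy problem for Coxeter groups, \emph{Groups Geom. Dyn.} 3 (2009), 71--171.

\bibitem[M]{M} C. Mokler, Invariant convex subcones of the Tits cone of a linear Coxeter group, arXiv:1511.05899.

\bibitem[Mo]{Mo} S. Mozes, Reflection processes on graphs and Weyl groups, \emph{J. Combin. Theory Ser. A} 53 (1990), 128--142.

\bibitem[NR]{NR} G. A. Niblo, L. D. Reeves, Coxeter groups act on CAT(0) cube complexes, \emph{J. Group Theory} 6 (2003), 399--413.

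\bibitem[V]{V} E. B. Vinberg, Discrete linear groups generated by reflections, \emph{Math. USSR Izv.} 5 (1971), 1083--1119.

\end{thebibliography}

\end{document}
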